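# On the Page curve of states with prescribed expectation values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the entanglement entropy of a random pure state when *(i)* the Hilbert space is a direct sum of tensor products and *(ii)* the expectation values of several commuting additive observables are prescribed. In this setting Acquaviva, Iorio and Scholtz found numerically, in one example, a Page curve which does not return to zero. For arbitrary dimensions and spectra we derive the exact mean entanglement spectrum. We also obtain a single integral which gives the entropy of typical states with an explicit error bound, and we extend it to states which condense on one eigenspace. For the evaporation model this determines the whole curve for a large black hole, including the residual entanglement between field and geometry.

## I. Introduction

This paper brings together two facts about random quantum states and applies them to black hole evaporation.

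The first fact is that a random state with prescribed expectation values is a conditioned Gaussian vector. The second is that, for additive observables, the inverse variance of each amplitude is a row term plus a column term. Gaussian matrices of this kind are exactly solvable.

Our motivation is the model of Acquaviva, Iorio and Scholtz [1], in which geometry and fields emerge from common degrees of freedom. A stage of the evaporation is specified by the expected mass of the black hole and the expected number of emitted quanta. By sampling states in a space of dimension 3000, those authors found that the field stays entangled with the geometry at the end. We replace the sampling by formulas valid for every model of this type. They extend Page's formula, and its known version for direct sums, to constraints on expectation values.

Sec. II describes the method and lists the results. Sec. III compares the problem with earlier work on the Page curve. All derivations are in Sec. IV.

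## II. Gaussian picture

States with a fixed mean energy are not thermal. The population of a level is inversely proportional to its shifted energy, and below a critical energy a finite fraction of the norm condenses on the ground state [2–4].

In geometric terms, the populations are uniformly distributed on a polytope. Barvinok and Hartigan [5] represent such a distribution by conditioned exponential variables, and Barvinok and Rudelson [6] estimate the volume of the polytope through log-concavity. We use both ideas, together with a comparison of marginal densities of the kind used in [7].

Gaussian matrices with variances $1/(a_I+b_l)$ were introduced by Borodin and Péché [8], who found their eigenvalue distribution and correlation kernel. Our Eqs. (9) and (10) are equivalent to their one-point function. We rederive them with a difference operator, as in [9]. Contour integrals for limiting polynomial moments are familiar in related ensembles [10]. Here we need an estimate for the entropy which is uniform in all parameters and survives the conditioning.

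The results can be summarized as follows.

i) The mean entanglement spectrum and entropy are given exactly, in any dimension, by Eqs. (11)–(13).

ii) If all populations are small, the entropy of a typical state is given by the integral (18), with the explicit error bound (26).

iii) In the presence of a condensate the same integral applies with a correction, Eqs. (27) and (28).

iv) For the model of [1] with a large black hole, the curve is given by Eqs. (29) and (30). Its final value is given by Eq. (33).

## III. Page curve

For a uniformly random state in $\mathbb C^p\otimes\mathbb C^q$ with $p\le q$, the mean entanglement entropy is [11, 12]

$$\sum_{k=q+1}^{pq}\frac1k-\frac{p-1}{2q}\simeq\ln p-\frac p{2q}.\tag{1}$$

Bianchi and Donà [13] extended this formula to direct sums of tensor products. Their result covers sharply fixed charges (see [14] for recent developments), because such a constraint selects a linear subspace. States with a prescribed expectation value do not form a subspace.

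The closest work on the latter states is that of Müller, Gross and Eisert [3]. For one constraint, and with the surface measure, they proved concentration of measure and found the typical density matrix of a small subsystem. White, Winer and Bernstein [4] analysed the condensation transition through the level populations. To our knowledge, no counterpart of (1) is available for these states when the two subsystems have comparable size. Later work on the picture of [1] turned to a fermionic model [15] and did not evaluate this average.

We differ from [1] in one respect. That paper proposes to consider all states compatible with the expectation values, and samples them by a particular algorithm. We weight them by Page's uniform measure, conditioned on the constraints. Our formulas therefore need not reproduce the figure of [1] point by point. Like Page and [1], we specify no dynamics.

## IV. Model of black hole evaporation

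We make three assumptions.

1. The Hilbert space, of dimension $D$, is a sum of $N_T$ sectors (the "topologies" of [1]), each divided between geometry and field:
$$\mathsf H=\bigoplus_{i=1}^{N_T}\mathsf H_{\rm G}^{p_i}\otimes\mathsf H_{\rm F}^{q_i}.\tag{2}$$

2. There are $d-1$ commuting observables, each of the form $Q_{\rm G}\otimes1+1\otimes Q_{\rm F}$ in every sector. We label a product eigenbasis by $\alpha=(i,I,l)$ and call $I$ the row and $l$ the column. The vector $v_\alpha\in\mathbb R^d$ consists of the number 1 followed by the eigenvalues. These vectors span $\mathbb R^d$.

3. The state $\psi$ is distributed according to
$$d\mu_v(\psi)\propto\delta^{(d)}\Big(v-\sum_\alpha|\psi_\alpha|^2v_\alpha\Big)\,d\psi,\tag{3}$$
where $v$ lies in the relative interior of the convex hull of the $v_\alpha$.

Boundary values of $v$ reduce to this case. They confine $\psi$ to a face of the hull. A face minimizes an additive function, so it meets each sector in a product of rows and columns.

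Let $\psi_i$ be the $p_i\times q_i$ matrix of amplitudes in sector $i$, and let $\|\cdot\|$ be the Euclidean norm. For any vector, normalized or not, we define

$$S(\psi)=\sum_i\Big[h(\psi_i)+\|\psi_i\|^2\ln\|\psi_i\|^2\Big],\qquad h(X)=-\operatorname{Tr}XX^\dagger\ln XX^\dagger.\tag{4}$$

For a unit vector this is the entropy used in [1], namely the entanglement entropy within a sector, averaged with the sector probabilities.

### A. Toy model

In the model of [1] the mass $M$, in units of the energy of one quantum, takes the values $0,\dots,N-1$. In sector $i$ each mass is realized by $R_i$ microscopic geometries, and the field has $n=0,\dots,q_i-1$ quanta. After $k$ emissions,

$$v_\alpha=(1,M,n),\qquad v=(1,\,N-1-k,\,k).\tag{5}$$

The example sampled in [1] has $N=30$ and $(R_i,q_i)=(1,50),(2,25)$. We return to this family in Sec. IV E. Until then we use only assumptions 1–3.

Take $\theta\in\mathbb R^d$ such that all $r_\alpha=\theta\cdot v_\alpha$ are positive. Let $X$ have independent circular complex Gaussian components with $\mathbb E|X_\alpha|^2=z_\alpha=1/r_\alpha$. The vector $Y=\sum_\alpha|X_\alpha|^2v_\alpha$ has the density

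$$f(v')=e^{-\theta\cdot v'}\,\Omega(v')\prod_\alpha r_\alpha,\qquad \Omega(v')=\int_{x_\alpha\ge0}\delta^{(d)}\Big(v'-\sum_\alpha x_\alpha v_\alpha\Big)dx.\tag{6}$$

The Gaussian weight depends only on $Y$. Hence $X$ conditioned on $Y=v$ has the law (3).

Exactly one $\theta$ satisfies

$$\sum_\alpha z_\alpha v_\alpha=v.\tag{7}$$

Indeed, write $v=\sum x_\alpha v_\alpha$ with all $x_\alpha>0$. Then (7) is the stationarity condition of $\sum(x_\alpha r_\alpha-\ln r_\alpha)$, which is strictly convex in $\theta$ and diverges when any $r_\alpha$ tends to $0$ or $\infty$. Eq. (7) implies $\sum z_\alpha=1$ and $\theta\cdot v=D$.

### B. Exact entanglement spectrum

Let $\theta$ be arbitrary for now. Consider one sector and drop its index. By additivity we can write

$$r_{Il}=a_I+b_l,\qquad\min_Ia_I=\min_lb_l>0.\tag{8}$$

Transposing if necessary, take $p\le q$. Let $x_1,\dots,x_p$ be the eigenvalues of $W=XX^\dagger$, and suppose the $a_I$ are distinct.

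The Gaussian weight is $e^{-\operatorname{Tr}AW}e^{-\operatorname{Tr}XBX^\dagger}$, with $A=\operatorname{diag}(a)$ and $B=\operatorname{diag}(b)$. Its integral is $Z(a)\propto\prod r_{Il}^{-1}$. The second factor is invariant under $X\to UX$ for unitary $U$. Averaging the first factor over $U$ gives a constant times $\det(e^{-a_Ix_k})/\Delta(a)\Delta(x)$, where $\Delta$ is the Vandermonde determinant [16].

Shifting $a_I$ to $a_I+t$ and summing over $I$ multiplies $\det(e^{-a_Ix_k})$ by $\sum_ke^{-tx_k}$. Applying this operation to $\Delta(a)Z(a)$, we find

$$\mathbb E\operatorname{Tr}e^{-tW}=\sum_I\prod_{J\ne I}\frac{a_J-a_I-t}{a_J-a_I}\prod_l\frac{r_{Il}}{r_{Il}+t}.\tag{9}$$

Write $\beta\sim\alpha$ when $\beta\ne\alpha$ lies in the same sector and shares a row or a column with $\alpha$. If the $b_l$ are also distinct, partial fractions in $t$ show that the mean density of eigenvalues is

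$$\sum_\alpha r_\alpha e^{-r_\alpha x}\prod_{\beta\sim\alpha}\frac{r_\beta}{r_\beta-r_\alpha}.\tag{10}$$

From now on this sum includes all sectors.

To impose the constraints we use the multivariate truncated power [17]. Fix a generic $\theta_0$ with all $\theta_0\cdot v_\alpha>0$. To a vector $u$ assign the measure $g\mapsto\pm\int_0^\infty g(\pm su)\,ds$, where $\pm$ is the sign of $\theta_0\cdot u$. For a list $V$ of vectors, let $\Omega(\cdot|V)$ be the convolution of these measures. Its Laplace transform near $\theta_0$ is $\prod_{u\in V}(\theta\cdot u)^{-1}$, and it is a piecewise polynomial when $V$ spans the space.

Let $V_\alpha$ be the list of all $v_\beta$ with $\beta\ne\alpha$, in which $v_\beta$ is replaced by $v_\beta-v_\alpha$ whenever $\beta\sim\alpha$. Assume first that none of these differences vanishes. Let $\varrho_v(x)$ be the mean density, under (3), of the nonzero eigenvalues of all the matrices $\psi_i\psi_i^\dagger$.

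By (6), the Laplace transform of $\Omega(v)\varrho_v(x)$ in $v$ is (10) divided by $\prod_\beta r_\beta$. This equals $\sum_\alpha e^{-x\theta\cdot v_\alpha}\prod_{u\in V_\alpha}(\theta\cdot u)^{-1}$. Inverting the transform,

$$\boxed{\ \varrho_v(x)=\frac1{\Omega(v)}\sum_\alpha\Omega(v-xv_\alpha\,|\,V_\alpha).\ }\tag{11}$$

The weight $\|\psi_i\|^2$ has the density $\pi_i(x)=\Omega((v,x)|V^i)/\Omega(v)$. Here $V^i$ is obtained by appending to each $v_\alpha$ the entry 1 if $\alpha$ is in sector $i$, and 0 otherwise. Hence

$$\mathbb E\,S(\psi)=\int_0^1x\ln x\,\Big[\sum_i\pi_i(x)-\varrho_v(x)\Big]dx.\tag{12}$$

Eq. (11) is an identity of measures in $(v,x)$, so (12) holds for almost every $v$. The remaining $v$, and degenerate spectra, follow by taking limits. Indeed, under (3) the phases are uniform and the populations are uniform on a polytope which depends continuously on $v$ and the $v_\alpha$.

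As an example, take one sector with $p,q\ge2$ and one observable with distinct eigenvalues $e_\alpha$ and mean $E$. Write $\beta\perp\alpha$ when both the row and the column differ. Partial fractions in the first component of $\theta$ evaluate the truncated powers. For $0<x<1$, with $t_+=\max(t,0)$,

$$\varrho_E(x)=(D-2)\,\frac{\displaystyle\sum_\alpha\sum_{\beta\perp\alpha}\frac{\big(E-xe_\alpha-(1-x)e_\beta\big)_+^{D-3}}{\prod_{\gamma\sim\alpha}(e_\gamma-e_\alpha)\prod_{\gamma\perp\alpha,\,\gamma\ne\beta}(e_\gamma-e_\beta)}}{\displaystyle\sum_\alpha\frac{(E-e_\alpha)_+^{D-2}}{\prod_{\gamma\ne\alpha}(e_\gamma-e_\alpha)}}.\tag{13}$$

### C. Entanglement entropy calculation

The exact sums alternate in sign and are inconvenient in large dimensions. We now derive a simpler expression, starting again from one Gaussian sector. Put $w=\sum z_{Il}$ and $\delta=\max z_{Il}$.

For real $y$, let $\gamma_j(y)$ run over the $p+q$ numbers $(a_I-\mathrm iy)^{-1}$ and $(b_l+\mathrm iy)^{-1}$. All have positive real part. Define

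$$G(y)=\sum_I\frac1{a_I-\mathrm iy}+\sum_l\frac1{b_l+\mathrm iy},\qquad\Phi_t(y)=\prod_j\frac{1-t\gamma_j/2}{1+t\gamma_j/2}.\tag{14}$$

All integrals over $y$ extend over the real line. By residues, $\int G^2dy=4\pi w$.

Regard these as functions of $\zeta=\mathrm iy$, with $t>0$. In the right half-plane $\Phi_t$ has poles at $\zeta=a_I+t/2$, and each residue is $t$ times the corresponding term of (9). The residues of $tG$ there add up to $-tp$. Since $\Phi_t-1+tG=O(|\zeta|^{-2})$, closing the contour to the right gives

$$\mathbb E\operatorname{Tr}\big(1-e^{-tW}\big)=\frac1{2\pi t}\int(\Phi_t-1+tG)\,dy.\tag{15}$$

By continuity this also holds for coinciding $a_I$.

Next we use the representation

$$-x\ln x=\int_0^\infty\big[1-e^{-tx}-x(1-e^{-t})\big]\frac{dt}{t^2}.\tag{16}$$

For fixed $x$ the integrand has one sign, so we may average under the integral. Inserting (15) and splitting $\Phi_t=e^{-tG}+(\Phi_t-e^{-tG})$, we obtain

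$$\mathbb E\,h(X)=\frac1{2\pi}\iint J\,\frac{dt}{t^2}\,dy+\frac1{2\pi}\iint(\Phi_t-e^{-tG})\frac{dt}{t^3}\,dy,\tag{17}$$

where $J=(e^{-tG}-1+tG)/t-(1-e^{-t})G^2/2$.

The first integral converges absolutely, because $|J|\le{\rm const}\cdot\min(t^2,t^{1/2})|G|^{3/2}$ and $G=O(1/|y|)$. The function $J$ is the bracket in (16) integrated over $x$ from $0$ to $G$. Its $t$-integral is therefore $G^2/4-(G^2/2)\ln G$, first for $G>0$ and then by analyticity for $\operatorname{Re}G>0$. The first term of (17) thus equals

$$\boxed{\ \mathcal I=\frac w2-\frac1{4\pi}\int G(y)^2\ln G(y)\,dy,\ }\tag{18}$$

with the principal branch of the logarithm.

For the second term we use the identity

$$e^{-u}\Big(1+\frac u2\Big)-\Big(1-\frac u2\Big)=\frac{u^3}2\int_0^1s(1-s)e^{-us}ds.$$

It shows that the $j$-th factor of $\Phi_t$ differs from $e^{-t\gamma_j}$ by at most $|t\gamma_j|^3/12$. Both have modulus at most one. With $\Gamma=\sum_j|\gamma_j|^3$, it follows that

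$$\int_0^\infty|\Phi_t-e^{-tG}|\frac{dt}{t^3}\le\int_0^\infty\min\Big(2,\frac{t^3\Gamma}{12}\Big)\frac{dt}{t^3}=3\Big(\frac\Gamma{24}\Big)^{2/3}.$$

By (8), $\min a=\min b=1/(2\delta)$. Also $1/a_I\le2/(a_I+\min b)$, so $\sum1/a_I\le2w$, and likewise $\sum1/b_l\le2w$. Hölder's inequality gives

$$\int\Gamma^{2/3}dy\le\Big(\int\max_j|\gamma_j|^2dy\Big)^{1/3}\Big(\int\sum_j|\gamma_j|^2dy\Big)^{2/3}\le(2\pi\delta)^{1/3}(4\pi w)^{2/3}.$$

Collecting the constants, we have for all dimensions and spectra

$$|\mathbb E\,h(X)-\mathcal I|\le\tfrac32\,(\delta w^2/18)^{1/3}<0.6\,(\delta w^2)^{1/3}.\tag{19}$$

Now restore the sector index and fix $\theta$ by (7). Let $\delta=\max_i\delta_i$ and

$$S_*=\sum_i\big(\mathcal I_i+w_i\ln w_i\big).\tag{20}$$

A nonnegative random variable $P$ with mean $\bar P$ satisfies $0\le\mathbb E(P\ln P)-\bar P\ln\bar P\le\operatorname{Var}P/\bar P$, by convexity and $\ln x\le x-1$. For $P=\|X_i\|^2$ the right side is at most $\delta_i\le(\delta_iw_i^2)^{1/3}$. Adding (19) and using $\sum w_i^{2/3}\le N_T^{1/3}$, we get

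$$|\mathbb E\,S(X)-S_*|\le2(N_T\delta)^{1/3}.\tag{21}$$

As a check, take one unconstrained sector with $p=q$. Then $a_I=b_l=p^2/2$, and the substitution $y=\frac12p^2\tan\vartheta$ gives $G=(4/p)\cos^2\vartheta$. Eq. (18) yields $S_*=\ln p-\frac12$, in agreement with (1).

### D. Typicality and condensation

We now pass from $X$ to the constrained state $\psi$. Put $\Lambda=\ln(eD)$ and $\kappa=(2\pi eD)^{d/2}$. In this subsection $C$ denotes constants depending only on $d$.

Choose a set $\mathcal B$ of $d$ indices which maximizes $\omega=|\det(z_\alpha v_\alpha)_{\alpha\in\mathcal B}|$. The density $f_{\mathcal B}$ of $\sum_{\alpha\in\mathcal B}|X_\alpha|^2v_\alpha$ is at most $1/\omega$. The same bound holds for $f$, which is a convolution of $f_{\mathcal B}$ with a probability measure.

The vector $Y$ has mean $v$ and covariance $\Sigma=\sum z_\alpha^2v_\alpha v_\alpha^{\mathsf T}$. The Cauchy–Binet formula gives $\det\Sigma\le D^d\omega^2$. The density $f$ is log-concave, being a linear image of a log-concave density. Jensen's inequality and the Gaussian bound on differential entropy then give

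$$\ln f(v)\ge\mathbb E\ln f(Y)\ge-\tfrac12\ln\big[(2\pi e)^d\det\Sigma\big]\ge-\ln(\kappa\omega).\tag{22}$$

This has two consequences. First, the components of $\psi$ outside $\mathcal B$ have, relative to those of $X$, the density

$$f_{\mathcal B}\Big(v-\sum_{\alpha\notin\mathcal B}|\psi_\alpha|^2v_\alpha\Big)\Big/f(v)\le\kappa.$$

Second, shifting $x_\alpha$ in (6) gives, for every $\alpha$,

$$\Pr\big(|\psi_\alpha|^2>s\big)=\frac{\Omega(v-sv_\alpha)}{\Omega(v)}=e^{-s/z_\alpha}\frac{f(v-sv_\alpha)}{f(v)}\le\kappa\,e^{-s/z_\alpha}.\tag{23}$$

Let $g$ be a 1-Lipschitz function which depends only on components with $z_\alpha\le\delta$. Let $\Pi$ set the components in $\mathcal B$ to zero. Gaussian concentration [18] states that $|g(\Pi X)-\mathbb Eg(\Pi X)|>u\sqrt\delta$ has probability at most $2e^{-u^2}$. With $g(\Pi\psi)$ in place of $g(\Pi X)$, the probability is at most $\kappa$ times larger.

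By (23), $|g(\psi)-g(\Pi\psi)|\le u\sqrt{d\delta}$ except with probability $d\kappa e^{-u^2}$. Finally, $|\mathbb Eg(X)-\mathbb Eg(\Pi X)|\le\sqrt{d\delta}$. Therefore, for $u\ge1$,

$$\Pr\Big(|g(\psi)-\mathbb Eg(X)|>3u\sqrt{d\delta}\Big)\le(d+2)\kappa\,e^{-u^2},\qquad\mathbb E|g(\psi)-\mathbb Eg(X)|\le C\sqrt{\delta\Lambda},\tag{24}$$

where the second bound follows by integrating the first.

We apply this to $F(\chi)=S(\chi)/\|\chi\|$, estimating its Lipschitz constant as in [19]. The derivative of $S$ with respect to a singular value $s_k$ of $\chi_i$ is $-2s_k\ln\lambda_k$, where $\lambda_k=s_k^2/\|\chi_i\|^2$. Since $\ln^2$ is concave on $[e,\infty)$, in each sector

$$\sum_k\lambda_k\ln^2\lambda_k\le\sum_k\lambda_k\ln^2(e/\lambda_k)\le\Lambda^2.$$

Thus $|\nabla S|\le2\Lambda\|\chi\|$. Because $S$ is homogeneous of degree two, $\|\chi\|\nabla F$ equals $\nabla S$ with its radial part halved. The vector of singular values is 1-Lipschitz in $\chi$, so $F$ is $2\Lambda$-Lipschitz. Moreover $0\le F\le\Lambda\|\chi\|$, whence

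$$|S(\chi)-F(\chi)|\le\Lambda\,\big|\|\chi\|^2-1\big|.\tag{25}$$

For $\chi=X$ the mean of the right side is at most $\Lambda\sqrt\delta$. Combining (21), (24) and (25) gives our main estimate. *Under assumptions 1–3, with $\delta=\max_\alpha z_\alpha$ and for every $u\ge1$,*

$$\boxed{\ \Pr\Big(|S(\psi)-S_*|>2(N_T\delta)^{1/3}+7u\Lambda\sqrt{d\delta}\Big)\le(d+2)(2\pi eD)^{d/2}e^{-u^2}.\ }\tag{26}$$

For fixed $d$, the difference $S-S_*$ therefore tends to zero whenever $N_T\delta\to0$ and $\delta\ln^3D\to0$. No relation between $p_i$ and $q_i$ is required.

A condensate violates the smallness of $\delta$ and must be separated first. Let $K$ be the set of basis states whose $v_\alpha$ equals a chosen vertex of the convex hull. In each sector $K$ is a product of rows and columns, possibly empty. Call the other states which share a row or column with $K$ the *cross*, and all remaining states the *bulk*. Put

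$$c=\sum_Kz_\alpha,\qquad\eta=\sum_{\rm cross}z_\alpha,\qquad\delta=\max_{\alpha\notin K}z_\alpha,$$

and assume $\delta\Lambda\le1$. The bulk of a sector is again a matrix of the type (8). We now compute $w_i$ and $\mathcal I_i$ from the bulk alone, setting them to zero if it is empty.

The measure (3) is invariant under unitary transformations of the span of $K$. Hence $\phi=\psi_K/\|\psi_K\|$ is uniform on its sphere and independent of the other components. With $c_i=c\|\phi_i\|^2$, define

$$S_*(\phi)=\sum_i\Big[\mathcal I_i+h(\sqrt c\,\phi_i)+(w_i+c_i)\ln(w_i+c_i)\Big].\tag{27}$$

We compare $S(\psi)$ with this quantity in three steps.

First, (24) gives $\mathbb E\|\psi_{\rm cross}\|\le\sqrt\eta+C\sqrt{\delta\Lambda}$. Outside $K$, the squared norm of $X$ has mean $1-c$ and variance at most $\delta(1-c)$. Its norm therefore has mean within $\sqrt\delta$ of $\sqrt{1-c}$. By (24) and $\|\psi\|=1$, we get $\mathbb E|\|\psi_K\|^2-c|\le C\sqrt{\delta\Lambda}$, and so $\mathbb E|\|\psi_K\|-\sqrt c|\le C(\delta\Lambda)^{1/4}$. Replacing $\psi$ by $\sqrt c\,\phi+\psi_{\rm bulk}$ thus changes $F$ by at most $C\Lambda[\sqrt\eta+(\delta\Lambda)^{1/4}]$ in the mean.

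Second, fix $\phi$ and let $\chi=\sqrt c\,\phi+X_{\rm bulk}$. By (24) and (25), $F(\sqrt c\,\phi+\psi_{\rm bulk})$ differs from $\mathbb ES(\chi)$ by at most $C\Lambda(\sqrt{\delta\Lambda}+\eta)$ in the mean.

Third, each $\chi_i$ is block diagonal, and $h$ is additive over the blocks. The derivation of (21), with $P=c_i+\|X_{{\rm bulk},i}\|^2$, gives $|\mathbb ES(\chi)-S_*(\phi)|\le2(N_T\delta)^{1/3}$. Altogether,

$$\boxed{\ \mathbb E\,|S(\psi)-S_*(\phi)|\le2(N_T\delta)^{1/3}+C\Lambda\big[\sqrt\eta+(\delta\Lambda)^{1/4}\big].\ }\tag{28}$$

### E. Modified Page curve

We return to the model (5). Fix $N_T$ and the $R_i$, and let $N\to\infty$ with $q_i/N\to L_i>0$ and $L=\max L_i\ge1$. Constants may now depend on these data and on the stage of the evaporation.

Suppose first that $k/N\to\tau\in(0,1)$. Introduce $\xi=(m,x)=(M/N,n/N)$, the point $\xi_\tau=(1-\tau,\tau)$, and the density of states

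$$d\sigma=\sum_iR_i\,\mathbf 1_{[0,1]\times[0,L_i]}\,dm\,dx,$$

whose total mass is $|\sigma|=\sum R_iL_i$.

Write $r_\alpha=N^2r_N(\xi_\alpha)$ with $r_N$ affine. This function is positive on the lattice, and its value at the prescribed interior point is $D/N^2\to|\sigma|$. Its coefficients are therefore bounded. Along a subsequence it converges to an affine function $r\ge0$ on $[0,1]\times[0,L]$. Fatou's lemma gives $\int d\sigma/r\le1$, so $r$ cannot vanish on an edge.

If $r$ has no zero, then $\delta=O(N^{-2})$ and (26) applies. Otherwise $r$ vanishes at exactly one corner $\xi_0$, and both of its slopes are nonzero. Take for $K$ the corresponding corner of the lattice. At $j\ge1$ lattice steps from it, $z_\alpha\le C/(Nj)$. Hence $\delta=O(1/N)$ and $\eta=O(\ln N/N)$, and the error in (28) tends to zero. *At every such stage, (20) or (27) gives the entropy up to a vanishing error.*

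The same bound shows that the states outside $K$ within $\epsilon N$ steps of the corner carry weight $O(\epsilon)$. We may therefore pass to the limit in (7):

$$\int(1,\xi)\,\frac{d\sigma}{r(\xi)}+c\,(1,\xi_0)=(1,\xi_\tau),\qquad c\ge0,\quad c\,r(\xi_0)=0.\tag{29}$$

These equations determine $r$ and $c$. Given a second solution, pair each equation with the affine function $r'-r$ and subtract. This gives

$$\int\frac{(r'-r)^2}{rr'}\,d\sigma+c\,r'(\xi_0)+c'r(\xi_0')=0,$$

so $r'=r$ and $c'=c$. In particular the whole sequence converges.

To find the leading term of the entropy, put $g_i(y)=NG_i(N^2y)$. In both cases above, the $j$-th smallest $a_I$ or $b_l$ is at least $Nj/C$. Hence

$$|g_i(y)|\le C\sum_{1\le j\le CN}\frac1{j+N|y|}\le C\ln\Big(1+\frac C{|y|}\Big).$$

Thus $\int g_i^2\ln g_i\,dy$ is bounded, and (18) gives $\mathcal I_i=w_i\ln N+O(1)$. The other terms of (27) are bounded. Consequently, in the mean,

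$$\boxed{\ \frac{S(\psi)}{\ln N}\longrightarrow1-c(\tau).\ }\tag{30}$$

The curve always begins with a straight segment. Take $r\propto1-m+sx$, with $s>0$ chosen so that $1-m$ and $x$ have the same mean $\tau_1$ under the normalized measure $d\sigma/r$. Such an $s$ exists, since the difference of the means changes sign between $s\to0$ and $s\to\infty$. For $\tau\le\tau_1$, rescaling $r$ solves (29) with $\xi_0=(1,0)$ and $1-c=\tau/\tau_1$.

If all $L_i=1$, then $s=1$ and $\tau_1=1/(4\ln2)$. Adding a positive constant to $r$ and rescaling covers $\tau_1<\tau<\frac12$ with $c=0$, while constant $r$ gives $\tau=\frac12$. By the symmetry $\tau\to1-\tau$, the curve is a trapezoid:

$$1-c(\tau)=\min\{4\tau\ln2,\ 1,\ 4(1-\tau)\ln2\}.\tag{31}$$

The proportions of [1], $(R_i,L_i)=(1,\frac53),(2,\frac56)$, behave differently at late times. Let $\bar x$ be the mean of $x$ under $\sigma/|\sigma|$, and suppose $\bar x<1<L$. Write $r=\beta m+r_0(x)$ and $\hat r=\max r_0$. As $\tau\to1$, the inequality $\tau r_0(\tau)\le r(\xi_\tau)=|\sigma|$ keeps $\hat r$ bounded. Then $\int m\,d\sigma/r\le1-\tau$ forces $\beta\to\infty$.

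Now $\beta\int_0^1dm/r=\ln(1+\beta/r_0)$. This exceeds the divergent constant $\ln(1+\beta/\hat r)$ by at most $\ln(\hat r/r_0)$, whose integral over $[0,L]$ is at most $L$. The normalized mean of $x$ under $d\sigma/r$ therefore tends to $\bar x$. Eq. (29) then requires $\xi_0=(0,L)$ and

$$\lim_{\tau\to1}\,[1-c(\tau)]=\frac{L-1}{L-\bar x}.\tag{32}$$

For the proportions of [1], $\bar x=5/8$ and the limit is $16/25$.

It remains to treat the last step, $k=N-1$, for $L>1$. The state is confined to $M=0$, so $p_i=R_i$, $d=2$, and the variances within a sector depend only on the column. Then

$$\mathbb E\operatorname{Tr}W_i^2=\frac{w_i^2}{R_i}+R_i^2\sum_lz_{il}^2\le\frac{w_i^2}{R_i}+R_i\delta w_i.$$

Applying $\ln x\le x-1$ to the eigenvalues of $R_iW_i/w_i$ gives $\mathbb Eh(X_i)\ge w_i\ln(R_i/w_i)-R_i^2\delta$. By convexity, sector $i$ therefore contributes at least $w_i\ln R_i-R_i^2\delta$ to $\mathbb ES(X)$. It contributes at most $w_i\ln R_i$, since its rank is at most $R_i$. With (24) and (25), we obtain

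$$\boxed{\ \mathbb E\,\Big|S(\psi)-\sum_iw_i\ln R_i\Big|\le\delta\sum_iR_i^2+C\Lambda^{3/2}\sqrt\delta.\ }\tag{33}$$

This bound holds for any spectrum of the field.

In the toy model, the argument leading to (29) now runs in one dimension, with $r_\alpha=Nr_N(x)$. A zero of $r$ would make $1/r$ non-integrable. Hence there is no condensate, $\delta=O(1/N)$, and $w_i\to R_i\int_0^{L_i}dx/r>0$. The limiting residual entropy is thus positive exactly when some $R_i\ge2$.

The number of topologies alone does not control this entropy. A single topology with $R=2$ leaves $\ln2$, and adding one with $R=1$ lowers that value. This qualifies the expectation in [1] that further topologies generally increase it.

For the proportions of [1], $r=\frac{10}3[1-s(x-1)]$ and

$$w_1=\frac3{10s}\ln\frac{1+s}{1-2s/3},\qquad w_2=\frac3{5s}\ln\frac{1+s}{1+s/6}.\tag{34}$$

Here $s$ is the nonzero root of $w_1+w_2=1$, which lies between $1.35$ and $1.36$. Thus $w_2\approx0.29$, and the residual entropy is $w_2\ln2\approx0.20$.

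## V. Conclusions

We have solved Page's problem for states with prescribed expectation values of commuting additive observables. Eq. (11) gives the exact mean spectrum in any dimension. When the populations are small, apart from a possible condensate on one extreme eigenspace, the typical entropy follows from the $d$ equations (7) and one integral per sector.

For the model of [1] with the uniform measure, the residual entanglement is a property of typical states. Its value is $\sum_iw_i\ln R_i$, a weighted mean of the logarithmic degeneracies of the final geometry. At fixed $R_i$ it stays bounded as the black hole grows, whereas the entropy during the evaporation is of order $\ln N$. For the proportions of [1], the coefficient of $\ln N$ approaches $16/25$ at late times, so the final drop takes place within a vanishing fraction of the emissions.

These results are kinematical. Whether a microscopic evolution explores the measure (3) is a separate question, which we have not addressed.

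## References

[1] G. Acquaviva, A. Iorio and M. Scholtz, Ann. Phys. **387**, 317 (2017), arXiv:1704.00345.

[2] B. V. Fine, Phys. Rev. E **80**, 051130 (2009).

[3] M. P. Müller, D. Gross and J. Eisert, Commun. Math. Phys. **303**, 785 (2011), arXiv:1003.4982.

[4] C. D. White, M. Winer and N. Bernstein, arXiv:2601.18869.

[5] A. Barvinok and J. A. Hartigan, Adv. Appl. Math. **45**, 252 (2010).

[6] A. Barvinok and M. Rudelson, arXiv:2112.06322.

[7] S. Chatterjee, P. Diaconis and A. Sly, arXiv:1010.6136.

[8] A. Borodin and S. Péché, J. Stat. Phys. **132**, 275 (2008), arXiv:0712.1086.

[9] A. Borodin and I. Corwin, Probab. Theory Relat. Fields **158**, 225 (2014).

[10] A. Bufetov and V. Gorin, Geom. Funct. Anal. **25**, 763 (2015).

[11] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993); **71**, 3743 (1993).

[12] S. K. Foong and S. Kanno, Phys. Rev. Lett. **72**, 1148 (1994).

[13] E. Bianchi and P. Donà, Phys. Rev. D **100**, 105010 (2019), arXiv:1904.08370.

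[14] E. Bianchi, P. Donà and E. Muiño, arXiv:2604.26141.

[15] G. Acquaviva, A. Iorio and L. Smaldone, Phys. Rev. D **102**, 106002 (2020), arXiv:2005.13973.

[16] Harish-Chandra, Am. J. Math. **79**, 87 (1957); C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

[17] C. de Boor, K. Höllig and S. Riemenschneider, *Box Splines* (Springer, 1993).

[18] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).

[19] P. Hayden, D. W. Leung and A. Winter, Commun. Math. Phys. **265**, 95 (2006).
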